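\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\1}{\mathbf 1}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\str}{str}

\begin{document}
\title[Regularity of rational vertex operator superalgebras]
{Regularity of rational vertex operator superalgebras with finitely
many strong generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a self-contragredient vertex operator superalgebra of CFT
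type with finitely many strong generators. We prove that Zhu's algebra
$A(V)$ is finite-dimensional if and only if $e^{2\pi iL(0)}$ fixes only
the origin of the associated variety of $V$. It follows that, when the
even vectors have integral weights, $V$ is rational if and only if it
is regular. The odd vectors may have integral or half-integral weights.
\end{abstract}

\maketitle

\section{Introduction}

Every construction of a rational vertex operator (super)algebra raises
the question whether complete reducibility extends from the admissible
modules to all weak modules. Algebras with this stronger property were
called regular in \cite{DLM}, where it was conjectured that every
rational vertex operator algebra is regular. For algebras of CFT type
this is equivalent, by \cite{ABD}, to Zhu's conjecture \cite{Z} that
rationality implies $C_2$--cofiniteness.

Regularity has usually been established for one family at a time. The
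vertex operator (super)algebras $D_{m,k}$, which include the integrable
$\widehat{sl}_2$ algebras and the unitary $N=2$ minimal models, were
treated in \cite{A} by means of lattice vertex algebras. General results
are recent, and they concern the purely even case. The conjecture was
proved for unitary vertex operator algebras in \cite{DRXZ}. For algebras
of CFT type with finitely many strong generators it was proved in
\cite{Liu} under a cofiniteness condition on the modules (see also
\cite{GK}). For simple algebras this condition was removed by Dong, Gao,
Ren and Zhu \cite{DGRZ}.

In this paper we treat superalgebras. Let $V$ be a self-contragredient
$\frac12\Z_+$--graded vertex operator superalgebra of CFT type with
finitely many strong generators. Let $X_V$ be its associated variety,
$\e\in X_V$ the origin, and $\theta=e^{2\pi iL(0)}$. We shall prove that
\begin{equation}\label{main1}
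\dim A(V)<\infty\quad\Longleftrightarrow\quad X_V^{\theta}=\{\e\}.
\end{equation}
If the even vectors of $V$ have integral weights, this gives
\begin{equation}\label{main2}
V\ \text{is rational}\quad\Longleftrightarrow\quad V\ \text{is regular}.
\end{equation}
The equivalence \eqref{main2} covers the superalgebras whose odd vectors
have half-integral weights, such as the superconformal algebras. It also
covers the $\Z$--graded ones, such as affine vertex superalgebras, and
those in which both kinds of odd vectors occur.

Let us explain the method. As in \cite{DGRZ}, we attach a graded vertex
superalgebra $\A_p$ to each $p\in X_V$, and we find a conformal vector in
$\A_p$ by comparing graded dimensions (cf.\ Sections \ref{def-ap} and
\ref{conf}). This strategy is due to \cite{DGRZ}. It needs two facts
about traces: a lower bound for the graded dimension of $V$ as $q\to1$,
and the nonvanishing of a Zhu algebra of $\A_p$. In the even case both
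concern traces with positive coefficients. When there are odd vectors of
integral weight, the behaviour of the graded dimension as $q\to1$ is
governed by a twisted Zhu algebra, about which nothing is assumed, and
the second fact concerns a supertrace, in which cancellation can occur.

We obtain both facts from a single inequality: the dimension of a space
of one-point functions of moderate growth on the torus is at most the
dimension of the corresponding Zhu algebra (cf.\ Section \ref{traces}).
It requires neither $C_2$--cofiniteness nor semisimplicity. The closest
earlier result is the modular invariance theorem in the appendix of
\cite{Liu}, for even algebras with semisimple $A(V)$.

We do not settle the conjecture of \cite{DLM} in full. Finite strong
generation is used in an essential way. We also assume that $V$ is
self-contragredient, which is not needed in \cite{DGRZ}.

\section{Vertex operator superalgebras and Zhu's algebra}\label{prelim}

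In this section we fix the notation and prove some estimates for modes.

A vertex operator superalgebra $V=\oplus_{n\in\frac12\Z_+}V_n$ has
finite-dimensional weight spaces and an even conformal vector $\omega$.
We always assume that it is of CFT type, i.e.\ $V_0=\C\1$. No relation
between weight and parity is imposed. We write
$Y(a,z)=\sum a_nz^{-n-1}$ and $T=L(-1)$. Let $\sigma$ be the parity
automorphism, $\theta=e^{2\pi iL(0)}$, and $\e:V\to\C$ the projection
onto $V_0$. By an involution we mean an automorphism $\alpha$ which
preserves parity and $\omega$ and satisfies $\alpha^2=1$. Homogeneous
vectors are eigenvectors for $L(0)$, $\sigma$ and the involutions under
consideration, and we write $\alpha a=\alpha(a)a$.

We call $V$ rational if every admissible ($\frac12\Z_+$--gradable) module
is completely reducible, and regular if every weak module is a direct sum
of irreducible ordinary modules. Modules are $\Z/2\Z$--graded.

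The space $R_V=V/C_2(V)$, where $C_2(V)=\mbox{span}\{a_{-2}b\}$, is a
supercommutative algebra under $a_{-1}b$. The associated variety $X_V$ is
the set of algebra homomorphisms $R_V\to\C$, regarded as functionals on
$V$. They vanish on odd vectors.

Let $\alpha$ be an involution. Let $O_\alpha(V)$ be the span of the
vectors
$$\Res_z g(z)Y(a,z)b,$$
where $g$ is meromorphic with poles only in $2\pi i\Z$, satisfies
$g(z+2\pi i)=\alpha(a)g(z)$, and tends to zero as
$\mbox{Re}\,z\to\pm\infty$. Here $g$ is expanded at $z=0$. According to
the sign $\alpha(a)$, these functions are spanned by the derivatives of
all orders $\ge 0$ of
$$k_+(z)=\frac{1}{4\sinh^2(z/2)}\qquad\mbox{or}\qquad
k_-(z)=\frac{1}{2\sinh(z/2)}.$$
So $O_\alpha(V)$ is already spanned by the vectors with $g=k_\pm$.

Zhu's change of variables \cite{Z} gives an invertible operator $U$ on
$V$, formed from the $L(n)$, $n>0$, such that
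\begin{equation}\label{U}
UY(a,z)b=Y(e^{zL(0)}Ua,e^z-1)Ub,\qquad U\1=\1 .
\end{equation}
The substitution $x=e^z-1$ shows that $U$ identifies $V/O_\theta(V)$
with Zhu's algebra $A(V)$ (cf.\ \cite{KW}, \cite{DK}).

Set $f(w)=\frac12\coth(w/2)$ and $r\star v=\Res_wf(w)Y(r,w)v$. Let
$r=\Res_zk(z)Y(a,z)b$, where $\alpha(a)=\alpha(b)$ and $k=k_\pm$ is the
corresponding function. The Jacobi identity gives
\begin{equation}\label{star}
\begin{split}
r\star v={}&\Res_z\Res_w f(w)k(z-w)Y(a,z)Y(b,w)v\\
&\mp\Res_w\Res_z f(w)k(z-w)Y(b,w)Y(a,z)v ,
\end{split}
\end{equation}
where $k(z-w)$ is expanded in nonnegative powers of $w$ in the first term
and of $z$ in the second. Both terms belong to $O_\alpha(V)$. Since
$\1\star v=v$, we get
\begin{equation}\label{unit}
\1\in O_\alpha(V)\quad\Longrightarrow\quad O_\alpha(V)=V.
\end{equation}

From now on $V$ is strongly generated by finitely many homogeneous
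vectors of positive weight, which we call the generators. A {\em word} is
a product of modes of generators applied to $\1$. Its {\em size} $\kappa$
is the sum of the weights of these generators. Its {\em height} is the
largest weight of its right-hand segments. A {\em monomial} is a word in
which all the modes have negative indices. The monomials span $V$, and a
monomial of weight $n$ has size at most $n$ and length at most $2n$. The
letter $C$ denotes constants which may change from line to line.

\begin{lemma}\label{norm}
There is a constant $C_1$ with the following properties. Let
$C_0\ge C_1+4$, $N\ge2$ and $R=N^{C_0}$. Define a norm on $V_{\le N}$ by
$$\|v\|=\min\Big\{\sum|c_w|R^{\kappa(w)}\ :\ v=\sum c_ww\Big\},$$
where $w$ runs over the monomials of weight at most $N$.
\begin{enumerate}
\item A word $w$ of height at most $N$ which is not a monomial is a
combination of monomials of size at most $\kappa(w)-1$, and
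$\|w\|\le2N^{C_1+1}R^{\kappa(w)-1}$.
\item Permuting the modes in a monomial $w\in V_{\le N}$ changes it, up
to sign, by a combination of monomials of smaller size, of norm at most
$4N^{C_1+2}R^{\kappa(w)-1}$.
\item For each homogeneous $b\in V$, the modes of $b$ between the weight
spaces of $V_{\le N}$ have norm at most $N^C$, where $C$ depends only on
$b$ and $C_0$.
\end{enumerate}
\end{lemma}

{\em Proof.} We first claim that a mode of $b$ from $V_n$ to $V_{n'}$,
where $n,n'\le N$, is a combination of products of modes of generators
which have size at most $\wt b$ and pass only through weights at most
$N$. Moreover, the absolute values of the coefficients have sum at most
$N^{C_b}$. We use induction on $\wt b$, and we may take $b=a_{-j}b'$ with
$a$ a generator and $j\ge1$. Then
$$b_m=\sum_{i\ge0}\binom{i+j-1}{i}
\big(a_{-j-i}b'_{m+i}\pm b'_{m-j-i}a_i\big).$$
On $V_n$ there are $O(N)$ nonzero terms, with coefficients bounded by a
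polynomial in $N$. The intermediate weight can exceed $N$ only in the
terms $b'_{m-j-i}a_i$ with $i<\wt a-1$. In these we interchange the two
modes. The supercommutator involves only the vectors $a_lb'$, $l\ge0$,
whose weights are less than $\wt b$. The claim follows.

In particular, the supercommutator of two modes of generators of weights
$h,h'$ is such a combination, of size at most $h+h'-1$ and with sum of
absolute values of coefficients at most $N^{C_1}$, for some $C_1$.

We prove (1) by induction on $\kappa(w)$, noting that it implies
$\|w\|\le R^{\kappa(w)}$. Move the rightmost mode with nonnegative index
to the right until it annihilates $\1$. It passes at most $2N$ modes. All
of these raise the weight, so the height does not increase. Only the
supercommutators remain, and (1) follows. For (2) we need at most $4N^2$
transpositions. By (1), a mode of a generator of weight $h$ has norm at
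most $R^h$, and (3) follows from the claim. \qed

\medskip
By (2), the monomials whose modes stand in any prescribed order span $V$.
Hence $\dim V_n\le e^{C\sqrt n}$.

We shall also use the description of $Y(w,z)$, for a monomial $w$ of
weight $n$, as a normally ordered product. A mode of $w$ from $V_m$ to
$V_{m'}$ is a combination of products of one mode of each generator in
$w$, in which the modes with nonnegative indices act first. These
products pass through weights at most $\max(m+n,m')$. If $N\ge2$ is at
least this number, the absolute values of the coefficients have sum at
most $N^{Cn}$.

\section{One-point functions on the torus}\label{traces}

In this section $V$ need not be simple or self-contragredient. We write
$\tau=x+iy$ with $y>0$, $q=e^{2\pi i\tau}$, and
$\Sigma=\{\tau:|x|\le y,\ y\ge2\}$.

We consider functions $S(v,\tau)$ which are linear in $v\in V$,
holomorphic in $\tau$, and zero on vectors of nonintegral weight. The
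group $SL_2(\Z)$ acts on them by
$(S|\gamma)(v,\tau)=(c\tau+d)^{-\wt v}S(v,\gamma\tau)$, where $(c,d)$ is
the second row of $\gamma$.

\begin{definition}
Let $\alpha,\beta$ be commuting involutions. Then $\B(\alpha,\beta)$ is
the space of the functions $S$ with the following properties.
\begin{enumerate}
\item[(B1)] $S(\Res_zK(z)Y(a,z)b,\tau)=0$ whenever $K$ is meromorphic
with poles only in $2\pi i(\Z+\tau\Z)$ and
$$K(z+2\pi i)=\alpha(a)K(z),\qquad K(z+2\pi i\tau)=\beta(a)K(z).$$
\item[(B2)] $S$ satisfies Zhu's differential equation
$$q\frac{d}{dq}S(v,\tau)=S(L(-2)v,\tau)
-\sum_{l\ge1}\mathsf E_{2l}(\tau)S(L(2l-2)v,\tau),$$
where $\mathsf E_{2l}$ is the Eisenstein series of weight $2l$ with
constant term $2\zeta(2l)/(2\pi i)^{2l}$.
\item[(B3)] For each $\gamma\in SL_2(\Z)$ there is $C$ such that
$$|(S|\gamma)(w,\tau)|\le e^{Cy}\big((n+2)y\big)^{Cn}$$
for all $\tau\in\Sigma$, all $n$ and all monomials $w$ of weight $n$.
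\end{enumerate}
\end{definition}

The equation (B2) is invariant under $SL_2(\Z)$ (cf.\ \cite{Z}), and (B1)
depends only on a lattice and a character of it. Hence the congruence
subgroup $\Gamma(2)$ preserves $\B(\alpha,\beta)$, and the transformation
$\tau\mapsto-1/\tau$ maps it onto $\B(\beta,\alpha)$.

Put $o(v)=v_{\wt v-1}$ if $\wt v\in\Z$, and $o(v)=0$ otherwise. For an
involution $\beta$ define
$$Z_\beta(v,\tau)=\str_V\ \beta\,o(Uv)\,q^{L(0)-c_V/24},$$
where $c_V$ is the rank of $V$. Zhu's recursion formulas \cite{Z}, in the
form given for superalgebras in \cite{MTZ} and \cite{vE}, say that
$Z_\beta$ satisfies (B1) and (B2) for the pair $(\theta,\beta)$, as a
formal $q$--series. They follow from the commutator formula and the
cyclicity of the supertrace, and they need no cofiniteness condition.

\begin{lemma}\label{trace}
The series $Z_\beta$ converge and define a nonzero element of
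$\B(\theta,\beta)$.
\end{lemma}

{\em Proof.} Let $w$ be a monomial of weight $n$ with indices
$-j_1,\dots,-j_l$. By \eqref{U}, $Ua_{-j}U^{-1}$ is a sum of the modes
$b_m$, $m\ge-j$, of the homogeneous components $b$ of $Ua$, with
coefficients
$$\Res_zz^{-j}e^{z\wt b}(e^z-1)^{-m-1}.$$
Integration over $|z|=1$ bounds these by $C^{|m|+1}$. A nonzero term of
the resulting expansion of $Uw$ passes through weights at most $n$ and
satisfies $\sum(m_i+j_i)\le n$. By Lemma \ref{norm}(3) with $N=n+2$, the
vector $Uw$ is a combination of monomials of weight at most $n$, with sum
of absolute values of coefficients at most $(n+2)^{Cn}$.

Now we expand the zero modes of these monomials on $V_m$ as normally
ordered products and use Lemma \ref{norm}(3) with $N=m+n+2$. The norm of
$o(Uw)$ on $V_m$ is at most $(m+n+2)^{Cn}$, and $\sigma\beta$ is an
isometry. Thus $q^{c_V/24}Z_\beta(w,\tau)$ is majorized by
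$$\sum_me^{C\sqrt m}(m+n+2)^{Cn}e^{-2\pi my}.$$
This proves convergence. For fixed $\gamma$ and $\tau\in\Sigma$ we have
$|\gamma\tau|\le Cy$ and $\mbox{Im}\,\gamma\tau\ge1/(Cy)$, which gives
(B3). The leading coefficient of $Z_\beta(\1,\tau)$ is $1$. \qed

\begin{proposition}\label{bound}
We have $\dim\B(\alpha,\beta)\le\dim V/O_\alpha(V)$.
\end{proposition}

{\em Proof.} We may assume that $d=\dim V/O_\alpha(V)$ is finite. Choose
$m$ with $V=V_{\le m}+O_\alpha(V)$ and an integer $\ell>2m$. For every
generator $a$ with $\alpha(a)=1$ there is an $\alpha$--invariant vector
$$r_a=(a_{-1})^\ell\1+(\mbox{terms of lower weight})\in O_\alpha(V).$$
We fix an expression for $r_a$ as a sum of vectors of the kind used in
\eqref{star}. Choose $n_0$ such that in every monomial of weight greater
than $n_0$ with all indices equal to $-1$, some generator occurs at least
$\ell$ times.

{\em Step 1.} Let $S\in\B(\alpha,\beta)$ and $\tau\in\Sigma$. Let $\mu_n$
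be the norm of $S(\cdot,\tau)$ on $V_{\le n}$ for the norm of Lemma
\ref{norm}. It is the maximum of $|S(w,\tau)|R^{-\kappa(w)}$ over the
monomials of weight at most $n$. We claim that for a sufficiently large
$C_0$ there are $C$ and an integer $c$, independent of $N$, $S$ and
$\tau$, such that
\begin{equation}\label{rec}
\mu_n\le N^C\big(\mu_{n-1/2}+e^{-\pi y}\mu_{n+c}\big)
\qquad(n_0<n\le N-c).
\end{equation}

Let $w$ be a monomial of weight $n$ and size $\kappa$. Suppose first that
$w$ contains a mode $a_{-j}$ with $j\ge2$ or $\alpha(a)=-1$. By Lemma
\ref{norm}(2), $w=\pm a_{-j}w'$ up to a vector in $V_n$ of norm at most
$R^\kappa/2$. For $k=k_{\alpha(a)}$ the function
\begin{equation}\label{K}
K(z)=\sum_{l\in\Z}\beta(a)^lk(z+2\pi il\tau)
\end{equation}
is allowed in (B1), and $K-k$ is holomorphic and $O(e^{-\pi y})$ for
$|z|\le4$. A suitable multiple of a derivative of $K$ is equal to
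$z^{-j}$ plus a function which is holomorphic for $|z|\le2$ and bounded
there independently of $j$ and $\tau$. So (B1) and Lemma \ref{norm}(3)
give
$$|S(a_{-j}w',\tau)|\le N^CR^\kappa\mu_{n-1/2}.$$

Otherwise $w$ contains $\ell$ modes $a_{-1}$ of one generator $a$ with
$\alpha(a)=1$. Let $w'$ be obtained by deleting them. In the normally
ordered expansion of $((a_{-1})^\ell\1)_{-1}w'$, every term other than
$(a_{-1})^\ell w'$ contains a mode with nonnegative index. If $C_0$ is
large in terms of $\ell$, Lemma \ref{norm}(1),(2) gives
$w=\pm((a_{-1})^\ell\1)_{-1}w'$ up to a vector in $V_n$ of norm at most
$R^\kappa/2$. The right-hand side differs from $\pm r_a\star w'$ by a
vector in $V_{\le n-1/2}$ of norm at most $N^CR^\kappa$.

We write $r_a\star w'$ by means of \eqref{star}. In each of the two terms
we sum the kernel over the translates of the outer variable by
$2\pi i\tau\Z$, with the signs given by $\beta$ as in \eqref{K}. By (B1),
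the resulting vectors are annihilated by $S(\cdot,\tau)$. The change in
the kernel, multiplied by the argument of $f$, is holomorphic and
$O(e^{-\pi y})$ on the bidisc of radius $2$. Therefore
$$|S(r_a\star w',\tau)|\le N^CR^\kappa e^{-\pi y}\mu_{n+c}.$$
The two cases show that $\mu_n$ is at most $\mu_n/2$ plus an expression
of the form on the right of \eqref{rec}. This proves the claim.

{\em Step 2.} Fix a finite-dimensional subspace of $\B(\alpha,\beta)$ and
a norm on it. The following estimates are uniform for $S$ in its unit
sphere and for $\tau\in\Sigma$ with $y$ large. Take $N=\lceil y^3\rceil$
and $\Lambda=N^{C_2}$. By (B3), we can choose $C_2$ so large that
$$N^C\Lambda^{-1/2}\le\tfrac14,\qquad\mu_N\Lambda^{-(N-c)}\le e^{-N}.$$
We also have $N^C\Lambda^ce^{-\pi y}\le\frac14$ for large $y$. By
\eqref{rec}, a nonzero maximum of $\mu_n\Lambda^{-n}$, $n\le N$, cannot
be attained in the range $n_0<n\le N-c$. Thus for each fixed $n$
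\begin{equation}\label{mu}
\mu_n\le y^C\big(\mu_{n_0}+e^{-y^3}\big).
\end{equation}

Let $v^1,\dots,v^d$ span a complement of $O_\alpha(V)$, and put
$s(\tau)=(S(v^i,\tau))_i\in\C^d$. A fixed vector $v$ is a combination of
the $v^i$ and of vectors $\Res_zk(z)Y(a,z)b$. Replacing $k$ by $K$ we get
$$|S(v,\tau)|\le C|s(\tau)|+y^Ce^{-\pi y}\mu_n$$
for some $n$ depending on $v$. We apply this and \eqref{mu} first to the
monomials of weight at most $n_0$, which bounds $\mu_{n_0}$, and then to
an arbitrary $v$. The result is
\begin{equation}\label{Sv}
|S(v,\tau)|\le C_v\big(|s(\tau)|+e^{-y^3}\big).
\end{equation}
Now (B2) gives $|s'(\tau)|\le C(|s(\tau)|+e^{-y^3})$ for $y\ge y_0$.

{\em Step 3.} Suppose that the subspace has dimension $d+1$. For each
$y_1>y_0$ its unit sphere contains an element with $s(iy_1)=0$. By
Gronwall's inequality this element satisfies
$$|s(iy)|\le C\int_y^\infty e^{C(u-y)-u^3}du\le C'e^{-y^3}
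\qquad(y_0\le y\le y_1).$$
Letting $y_1\to\infty$ and using compactness, we find $S\ne0$ for which
this holds for all $y\ge y_0$. Gronwall's inequality on horizontal
segments, together with \eqref{Sv}, now gives $S(v,\tau)=O(e^{-y^3/2})$
in $\Sigma$ for every $v$. In the variable $\xi=-(\tau-2i)^2$ this is a
holomorphic function on the right half-plane which is
$O(e^{-\delta|\xi|^{3/2}})$ for some $\delta>0$. By the maximum principle
applied to its product with $e^{M\xi}$, $M\to\infty$, it is zero. So
$S=0$, a contradiction. \qed

\begin{corollary}\label{nonzero}
For every involution $\beta$ we have $\1\notin O_\beta(V)$.
\end{corollary}

{\em Proof.} The space $\B(\beta,\theta)\cong\B(\theta,\beta)$ is nonzero
by Lemma \ref{trace}. Now use Proposition \ref{bound} and \eqref{unit}.
\qed

\medskip
For a graded space $W$ and $t>0$ we put
$$\chi_W(t)=\sum_n\dim W_n\,e^{-tn},\qquad
G_W=\limsup_{t\to0}\,t\log\chi_W(t).$$

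\begin{corollary}\label{lower}
If $\dim A(V)<\infty$, then $\limsup_{t\to0}\chi_V(t)e^{-G_V/t}>0$.
\end{corollary}

{\em Proof.} The ordinary trace $Z_\sigma$ lies in the finite-dimensional
$\Gamma(2)$--module $\B(\theta,\sigma)$. So the translates of
$F(\tau)=Z_\sigma(\1,-1/\tau)$ by $2\Z$ span a finite-dimensional space.
Hence $F$ is a finite sum of functions
$\tau^ke^{\pi i\lambda\tau}F_{k,\lambda}(\tau)$, where $k\in\Z_+$ and
$F_{k,\lambda}$ has period $2$. By (B3), each $F_{k,\lambda}$ is
meromorphic in $e^{\pi i\tau}$ at $0$. Therefore
$$F(iy)=y^ke^{gy}\big(P(y)+o(1)\big)\qquad(y\to\infty),$$
where $g$ is real, $k\ge0$ and $P$ is a nonzero finite combination of
functions $e^{i\nu y}$ with real $\nu$. Such a $P$ is bounded and does
not tend to zero. Since $F(2\pi i/t)=e^{tc_V/24}\chi_V(t)$, we get
$G_V=2\pi g$ and the assertion. \qed

\section{The definition of $\A_p$}\label{def-ap}

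In this section we carry over to superalgebras the construction in
\cite[Section 3]{DGRZ}. The arguments are those of \cite{DGRZ}. We
include them because the results there are stated for even
$\Z$--graded algebras.

A M\"obius vertex superalgebra $W$ has operators $T,H,L$ which form a
representation of $sl_2$ and satisfy the same commutation relations with
the fields as $L(-1),L(0),L(1)$. Suppose that $H$ defines a
$\frac12\Z_+$--graduation with finite-dimensional pieces, $W_0=\C\1$ and
$LW_1=0$. Then
$$W=\C\1\oplus\bigoplus_{i\ge1,\,j\ge0}T^jQ_i,\qquad
Q_i=W_{i/2}\cap\ker L .$$
Moreover, $W$ has an invariant bilinear form with $(\1,\1)=1$, whose
radical is an ideal (cf.\ \cite{FHL}, \cite{Li}, \cite{R}). For
$u\in Q_i$ and $u'\in Q_{i'}$ we have
\begin{equation}\label{two}
\e(Y(u,z)Y(u',w)\1)=\delta_{i,i'}\,\e(u_{i-1}u')(z-w)^{-i}.
\end{equation}
The invariant form is nondegenerate if and only if $\e(u_{i-1}u')$ is
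nondegenerate on every $Q_i$. In this case we call $W$
{\em nondegenerate}. Then
\begin{equation}\label{hankel}
\e(Y(b,1)b')\ \mbox{ is a nondegenerate form on every }W_{\le n}.
\end{equation}
Indeed, differentiation of \eqref{two} gives, up to signs, the matrices
with entries $\Gamma(i+j+j')/\Gamma(i)$. These are moment matrices of a
positive density, so they are invertible.

From now on $V$ is self-contragredient, i.e.\ nondegenerate. Fix
$p\in X_V$ and put $B_m(a,b)=p(a_mb)$. Since $pT=0$, we have
$B_m(a,b)=\pm B_m(b,a)$ for vectors of definite parity, and
\begin{equation}\label{BT}
B_m(a,Tb)=-B_m(Ta,b)=mB_{m-1}(a,b).
\end{equation}
For $i\ge1$ define
$$E_i=\{a\in V:\ B_m(a,V)=0\ \mbox{ for }m<i-1\},$$
and put $E_0=0$. Then $E_1=\ker p$. By \eqref{BT},
$E_{i+1}=E_1\cap\ker B_{i-1}$, and for $a\in E_1$ we have $a\in E_i$ if
and only if $Ta\in E_{i+1}$.

\begin{lemma}\label{sl2}
Let $a^j\in E_{r_j}$. If $p(Y(a^1,z_1)\cdots Y(a^k,z_k)\1)$ has a nonzero
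component of total degree $-D$, then $2D\ge\sum r_j$. If equality holds,
this component is annihilated by $\sum(z_j^2\partial_{z_j}+r_jz_j)$.
\end{lemma}

{\em Proof.} We multiply by $\Delta=\prod_{i<j}(z_i-z_j)^M$ with $M$
large, after which the fields can be permuted up to sign. Putting the
$j$th field last and then first, we see that the product is a polynomial,
of degree at most $d_j=(k-1)M-r_j$ in $z_j$. The polynomials with these
degree bounds form a tensor product of finite-dimensional
$sl_2$--modules, with lowering operator $\sum\partial_{z_j}$ and raising
operator $\sum(d_jz_j-z_j^2\partial_{z_j})$. Since $pT=0$, our component
gives a lowest weight vector. Its weight is
$2(\deg\Delta-D)-\sum d_j=\sum r_j-2D$. So this number is at most zero,
and if it is zero the vector is invariant. Division by $\Delta$ gives the
last assertion. \qed

\medskip
For $s\in\frac12\Z$ let $\G^s$ be the span of the vectors
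$$a^1_{m_1}\cdots a^k_{m_k}\1,\qquad a^j\in E_{r_j},\qquad
\sum_j\big(\tfrac{r_j}2-m_j-1\big)\ge s .$$
The iterate formula and induction on $k$ give
\begin{equation}\label{filt}
T\G^s\subset\G^{s+1},\qquad(\G^s)_m\G^{s'}\subset\G^{s+s'-m-1}.
\end{equation}
We have $\G^0=V$, and $\G^{1/2}=\ker p$ by Lemma \ref{sl2}. Hence
$\G^i\subset E_i\subset\G^{i/2}$.

If every generator $a$ is replaced by $a-p(a)\1$, the monomials in any
prescribed order still span $V$. We call them shifted monomials. A
shifted monomial with indices $-j_1,\dots,-j_l$ lies in $\G^s$ for
$s=\sum(j_i-\frac12)$. So $\G^s$ and $E_i$ have finite codimension.

\begin{definition}
Let $\A_p$ be the graded vertex superalgebra
$\oplus_{s\ge0}\,\G^s/\G^{s+1/2}$, and let $H$ be its grading operator.
\end{definition}

\begin{proposition}\label{Ap}
The algebra $\A_p$ is a nondegenerate M\"obius vertex superalgebra, and
its subspace $Q_i$ is isomorphic to $E_i/(E_{i+1}+TE_{i-1})$ under the
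natural map. Moreover,
$$\chi_{\A_p}(t)\ge\chi_V(t),\qquad G_{\A_p}=G_V .$$
\end{proposition}

{\em Proof.} The form $B_{i-1}$ is nondegenerate on $E_1/E_{i+1}$, and by
\eqref{BT} the orthogonal complement of the image of $TE_1$ is
$E_i/E_{i+1}$. So the radical of $B_{i-1}$ on $E_i$ is
$E_{i+1}+TE_{i-1}$. Choose a $\sigma$--invariant complement $Q_i$ of this
radical. Since $T$ embeds $E_{i-1}/E_i$ in $E_i/E_{i+1}$ for $i\ge2$, we
have for every $n$
\begin{equation}\label{dec}
E_1=E_n\oplus\bigoplus_{i+j<n}T^jQ_i .
\end{equation}

Clearly $T^jQ_i\subset\G^{i/2+j}$. Conversely, let $v\in\G^s$ with $s>0$,
and take $n>2s$. Suppose that $v$ has a component $T^ju\ne0$,
$u\in Q_i$, in \eqref{dec} with $i/2+j<s$, and choose one for which
$i/2+j$ is least. Take $u'\in Q_i$ with $B_{i-1}(u,u')\ne0$. The
functional $B_{i+j-1}(\cdot,u')$ vanishes on $E_n$, and on $v$ by
\eqref{filt}. It can be nonzero on $T^{j'}Q_{i'}$ only if
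$i+j-j'\ge\max(i,i')$, that is, only if
$$\tfrac i2+j\ge\tfrac{i'}2+j'+\tfrac12|i-i'|.$$
So it is nonzero on exactly one component of $v$, a contradiction. Thus
$\A_p=\C\1\oplus\bigoplus T^jQ_i$, where $T^jQ_i$ has weight $i/2+j$. The
definition of $E_i$ shows that \eqref{two}, and hence \eqref{hankel},
holds in $\A_p$.

Define $L\1=0$ and $LT^ju=j(i+j-1)T^{j-1}u$ for $u\in Q_i$, and put
$\delta_z=L+2zH+z^2T$. In $\A_p$ we have
$$\sum_j\e\big(Y(a^1,z_1)\cdots Y(\delta_{z_j}a^j,z_j)\cdots
Y(a^k,z_k)\1\big)=0 .$$
For $a^j\in Q_{r_j}$ this is the last assertion of Lemma \ref{sl2}. The
general case follows from
$\partial_zY(\delta_za,z)=Y(\delta_zTa,z)$. Comparing the cases $k=2$ and
$k=3$, with the last variable equal to zero, we obtain
$$\e\big(Y(b',w)\big([L,Y(a,z)]-Y(\delta_za,z)\big)b\big)=0.$$
By \eqref{hankel}, $[L,Y(a,z)]=Y(\delta_za,z)$. This proves the first
assertion.

Let $\rho_n(p)=\dim E_1/E_{n+1}$ be the rank of $B_{n-1}$. By
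\eqref{dec},
$$\chi_{\A_p}(t)=1+\frac{1-\xi}{1+\xi}\sum_{n\ge1}\rho_n(p)\xi^n,
\qquad\xi=e^{-t/2}.$$
Since $V$ is nondegenerate, \eqref{two} shows that for $p=\e$ the
right-hand side is $\chi_V(t)$. The points $p\circ\lambda^{2L(0)}$,
$\lambda\ne0$, have the same ranks as $p$ and tend to $\e$ as
$\lambda\to0$. Hence $\rho_n(p)\ge\rho_n(\e)$ and
$\chi_{\A_p}\ge\chi_V$.

Finally, let $r$ be the number of generators, $h$ their largest weight,
and $J$ a positive integer. We order the shifted monomials so that the
modes $a_{-j}$ with $j\le J$ stand on the left. Consider one with
$\sum(j_i-\frac12)\le n$. There are at most $(2n+1)^{rJ}$ possibilities
for its left part. Its right part has length at most $n/J$, so it lies in
$V_{\le(1+h/J)n}$. Therefore
$$\dim(\A_p)_{\le n}\le(2n+1)^{rJ}\dim V_{\le(1+h/J)n}.$$
Put $t'=t/(1+2h/J)$. Using $\dim V_{\le m}\le e^{t'm}\chi_V(t')$ we get
$\chi_{\A_p}(t)\le t^{-C}\chi_V(t')$ for small $t$. So
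$G_{\A_p}\le(1+2h/J)G_V$, and we let $J\to\infty$. \qed

\section{The conformal vector of $\A_p$}\label{conf}

In this section we show, following the plan of \cite{DGRZ}, that $\A_p$
is a vertex operator superalgebra when $\dim A(V)<\infty$. The bound in
the next lemma is used for even algebras in \cite{DGRZ}. The determinant
argument appears, for unitary theories, in \cite[Proposition C.1]{Ch}.

\begin{lemma}\label{det}
If $W$ is nondegenerate, then $\chi_W(t)\le e^{G_W/t}$ for all $t>0$.
\end{lemma}

{\em Proof.} We may assume that $W\ne\C\1$. Let $k_1\le k_2\le\cdots$ and
$e_1\le e_2\le\cdots$ be the weights of $W$ and $W\otimes W$, listed with
multiplicities. Fix a homogeneous basis of $W$, with dual basis $a^*$.
Consider the pairs $(a,b)$ of basis vectors with $\wt a+\wt b\le n$, and
let $m$ be their number. Form the $m\times m$ matrix
$$F_{(a,b),(a',b')}(z)=z^{\wt a'+\wt b'}
\langle a^*,Y(b,1)Y(b',z)a'\rangle .$$
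Its determinant is a power of $z^{1/2}$ times a rational function with
poles only at $0$, $1$ and $\infty$.

The coefficient of $z^k$ in $F$ factors through $W_k$. By the
Cauchy--Binet formula, $\det F$ vanishes at $0$ to order at least
$k_1+\dots+k_m$. As $z\to1$, the entry multiplied by
$(1-z)^{\wt b+\wt b'}$ tends to $\delta_{a,a'}\e(Y(b,1)b')$. By
\eqref{hankel}, $\det F$ is nonzero and has a pole of order
$2\sum\wt b$ at $1$, the sum being over the $m$ pairs. By locality the
entry is $O(z^{\wt a+\wt a'})$ at infinity, so
$\det F=O(z^{2\sum\wt a})$. Counting zeros and poles we get
$$k_1+\dots+k_m\le2(e_1+\dots+e_m).$$

The left side is convex in $m$, and the right side is linear between the
values of $m$ just considered. So the inequality holds for all $m$. Since
$u\mapsto e^{-tu}$ is convex and decreasing, summation by parts gives
$\chi_W(t)\ge\chi_W(2t)^2$. Thus $t\log\chi_W(t)$ does not decrease when
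$t$ is halved, and the lemma follows. \qed

\begin{lemma}\label{osc}
Let $W$ be nondegenerate with $G_W<\infty$. Let $h=1$ or $h=\frac32$.
Suppose that $Q_{2h}$ contains a nonzero even vector $u$ such that
$u_n=0$ for $0\le n\le2h-2$. Then $\chi_W(t)e^{-G_W/t}\to0$ as $t\to0$.
\end{lemma}

{\em Proof.} For $a\in W_h$ write $a(k)=a_{k+h-1}$. By the commutator
formula,
$$[u(k),a(l)]=\e(u_{2h-1}a)\binom{k+h-1}{2h-1}\delta_{k+l,0},$$
and the binomial coefficient is nonzero for $|k|\ge h$. Choose an even
$v\in W_h$ with $\e(u_{2h-1}v)=1$. Let $\mathcal S$ be the polynomial
algebra in the $u(-k)$, $k\ge h$, and $\mathfrak m$ the ideal generated
by them. The operator $v(k)$, $k\ge h$, acts on $\mathcal S$ by
commutators as a nonzero multiple of $\partial/\partial u(-k)$.

Every graded subquotient of $W$ under $\mathcal S$ and these $v(k)$ is
free over $\mathcal S$. Indeed, take minimal homogeneous generators $w_i$
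and a nontrivial relation $\sum f_iw_i=0$ of least weight. Choose $w_i$
of greatest weight with $f_i\ne0$. Applying the $v(k)$, we see that all
partial derivatives of $f_i$ vanish. So $f_i$ is a constant, which
contradicts minimality.

The commutant $D=\cap_{k\ge h}\ker u(k)$ of $u$ is a M\"obius subalgebra.
The adjoint of $u(k)$ is a nonzero multiple of $u(-k)$, so $D$ is the
orthogonal complement of $\mathfrak mW$. Hence
$\chi_D=\chi_W/\chi_{\mathcal S}$, and $W'=D/(D\cap\mathfrak mW)$ is
nondegenerate.

If $\e(u_{2h-1}u)\ne0$, the $u(k)$ form a Heisenberg algebra, and
$D\cap\mathfrak mW=0$. If $\e(u_{2h-1}u)=0$, then $D$ is invariant under
$\mathcal S$ and the $v(k)$, $k\ge h$. In this case $D$ and $W/D$ are
free, so $D\cap\mathfrak mW=\mathfrak mD$. Thus
$\chi_W=\chi_{\mathcal S}^\nu\chi_{W'}$ with $\nu=1$ or $2$. The
transformation law of the Dedekind function gives
$\chi_{\mathcal S}(t)\sim Ct^{h-1/2}e^{\pi^2/6t}$. So
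$G_W=\nu\pi^2/6+G_{W'}$, and Lemma \ref{det} applied to $W'$ gives
$\chi_W(t)e^{-G_W/t}=O(t^{1/2})$. \qed

\medskip
Let $\widehat{\A}_p=\prod_s(\A_p)_s$. Each product $a_mb$ extends to
$\widehat{\A}_p$, because the weights are nonnegative.

\begin{proposition}\label{split}
Assume that $\dim A(V)<\infty$, and let $p\in X_V$ be fixed by $\theta$.
\begin{enumerate}
\item $\A_p$ is a vertex operator superalgebra with finitely many strong
generators, and $\theta$ induces an involution $\bar\theta$ of $\A_p$.
\item There is a linear map $\iota:V\to\widehat{\A}_p$ which preserves
$\1$ and all products $a_mb$, and which satisfies
$\iota\theta=\bar\theta\iota$ and $\e\iota=p$.
\end{enumerate}
\end{proposition}

{\em Proof.} By Corollary \ref{lower} and Proposition \ref{Ap}, the
algebra $\A_p$ contains no vector $u$ as in Lemma \ref{osc}.

The vector $e'=\omega-p(\omega)\1$ satisfies $e'_0=T$, so it lies in
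$E_2$. Let $u\in Q_2$ be its class. The mode $u_0$ preserves weights and
is induced by $T$, which raises the filtration degree. So $u_0=0$, and
therefore $u=0$. This means that $e'\in E_3+TE_1$. Since $(Tb)_0=0$ for
all $b$, there is an even $e''\in E_3$ with $e''_0=T$.

The class $u\in Q_3$ of $e''$ satisfies $u_0=0$ for the same reason, and
then $u_1=[L,u_0]=0$. Again $u=0$. So there is an even $e\in E_4$ with
$e_0=T$. The spaces $E_i$ are $\theta$--invariant, and by averaging we
may assume that $\theta e=e$.

The class $\bar e\in Q_4$ satisfies $\bar e_0=T$. Taking commutators with
$L$ we get $\bar e_1=H$ and $\bar e_2=L$. Since $\bar e_3\bar e\in\C\1$,
the vector $\bar e$ is a conformal vector of $\A_p$, and it is fixed by
$\bar\theta$.

The operator $e_1$ preserves each $\G^s$ and acts as $s$ on
$\G^s/\G^{s+1/2}$. Its eigenspaces give compatible isomorphisms
$V/\G^s\cong(\A_p)_{<s}$, and hence a map $\iota:V\to\widehat{\A}_p$ with
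dense image. We have $\iota\theta=\bar\theta\iota$ and $\e\iota=p$. The
commutator formula gives
$$e_1(a_mb)=(e_1a)_mb+a_m(e_1b)-(m+1)a_mb .$$
Together with \eqref{filt}, this shows that $\iota$ preserves products.

Let $I\subset\A_p$ be spanned by $\1$ and by the vectors $Ta$ and
$a_{-1}b$ with $a,b$ of positive weight. Under the map
$V\to\prod_s(\A_p/I)_s$ induced by $\iota$, all shifted monomials vanish
except the shifted generators themselves. So the image is
finite-dimensional. It is also dense, hence $\dim\A_p/I<\infty$. By
induction on the weight, a graded complement of $I$ strongly generates
$\A_p$. \qed

\section{Regularity of rational vertex operator superalgebras}

In this section we prove \eqref{main1} and \eqref{main2}.

\begin{theorem}\label{thm1}
Let $V$ be a self-contragredient vertex operator superalgebra of CFT type
with finitely many strong generators. Then $A(V)$ is finite-dimensional
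if and only if $\e$ is the only point of $X_V$ fixed by $e^{2\pi iL(0)}$.
\end{theorem}

{\em Proof.} The components of highest weight of the vectors in
$O_\theta(V)$ span a space which contains $C_2(V)$ and all $a_{-1}b$ with
$\theta a=-a$. The quotient of $V$ by these vectors is a finitely
generated supercommutative algebra whose set of points is $X_V^\theta$.
If $X_V^\theta=\{\e\}$, this algebra is finite-dimensional, and so is
$A(V)$.

Conversely, let $\dim A(V)<\infty$ and $p\in X_V^\theta$. By Proposition
\ref{split}(1), Corollary \ref{nonzero} applies to $\A_p$ and
$\bar\theta$. So there is a linear functional $\lambda$ on $\A_p$ with
$$\lambda(\1)=1,\qquad\lambda(O_{\bar\theta}(\A_p))=0 .$$
Let $t$ be a formal variable, and define
$$\iota_t=t^{H}\circ\iota\circ t^{-L(0)}:\ V\longrightarrow\A_p((t^{1/2})).$$
The map $\iota_t$ preserves all products, since the two powers of $t$
produced by the index of a product cancel. It also intertwines $\theta$
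and $\bar\theta$. Hence for $v\in O_\theta(V)$ every coefficient of
$\iota_t(v)$ lies in $O_{\bar\theta}(\A_p)$, and $\lambda(\iota_tv)=0$.
If $v\in V_{\le n}$ and $v'$ is its component of weight $n$, then the
coefficient of $t^{-n}$ in $\lambda(\iota_tv)$ is $p(v')$. Thus
$p(v')=0$.

Since $O_\theta(V)$ has finite codimension, every vector of sufficiently
large weight occurs as such a $v'$. So for homogeneous $a$ of positive
weight and large $\ell$ we have $p(a)^\ell=p((a_{-1})^\ell\1)=0$.
Therefore $p=\e$. \qed

\medskip
For vertex operator algebras the next lemma follows from \cite{ABD}. We
give a proof which applies to all parities.

\begin{lemma}\label{weak}
Let $V$ be $C_2$--cofinite. Then a weak module $M$ generated by one
vector $w$ of definite parity is a quotient of an admissible module with
finite-dimensional graded pieces.
\end{lemma}

{\em Proof.} Let $a_n$ act on $M\otimes\C[t^{\pm1/2}]$ as
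$a_n\otimes t^{\wt a-n-1}$. The submodule $\tilde M$ generated by
$w\otimes1$ is graded by the powers of $t$, and it maps onto $M$.

We filter $\tilde M$ by the size of the products of modes of generators
applied to $w\otimes1$. The modes of a monomial of size $\kappa$ raise
this filtration by at most $\kappa$. So the symbols $\bar a_n$ of the
modes of the generators supercommute on $\mbox{gr}\,\tilde M$. This
module is cyclic, hence $\bar a_n=0$ for large $n$.

The odd symbols have square zero. Let $a$ be an even generator. For large
$\ell$ we have $(a_{-1})^\ell\1\in C_2(V)$. By Lemma \ref{norm}(1), this
vector is a combination of monomials of size at most $\ell\wt a-1$. So
$(\sum\bar a_nz^{-n-1})^\ell=0$. A nilpotent Laurent series over a
commutative ring has nilpotent coefficients. Thus every symbol is
nilpotent. Only finitely many nonzero symbols have degree below any given
bound. It follows that the graduation of $\mbox{gr}\,\tilde M$ is bounded
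below and has finite-dimensional pieces, and the same holds for
$\tilde M$. \qed

\begin{theorem}\label{thm2}
Let $V$ be as in Theorem \ref{thm1}, and assume that its even vectors
have integral weights.
\begin{enumerate}
\item $V$ is $C_2$--cofinite if and only if $\dim A(V)<\infty$.
\item $V$ is rational if and only if it is regular.
\end{enumerate}
\end{theorem}

{\em Proof.} The points of $X_V$ vanish on odd vectors, so
$X_V^\theta=X_V$. Since $R_V$ is finitely generated, it is
finite-dimensional if and only if $X_V=\{\e\}$. Thus (1) follows from
Theorem \ref{thm1}.

Let $V$ be rational. Every $A(V)$--module is the top level of an
admissible module (cf.\ \cite{Z}, \cite{KW}, \cite{DK}). So $A(V)$ is a
semisimple superalgebra. Its dimension is countable, and therefore
finite. By (1), $V$ is $C_2$--cofinite. By Lemma \ref{weak} and
rationality, every weak module is a sum of quotients of irreducible
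admissible modules with finite-dimensional graded pieces. On such a
module $L(0)$ differs from the grading operator by a scalar, by Schur's
lemma, so it is an irreducible ordinary module. Hence $V$ is regular.

Conversely, let $V$ be regular and let $M$ be an admissible module. The
difference of $L(0)$ and the grading operator is a diagonalizable
endomorphism of $M$. Its eigenspaces are direct sums of irreducible
ordinary modules, and these are graded submodules of $M$. Hence $V$ is
rational. \qed

\begin{remark}
The condition on the even vectors cannot be omitted. Let $V$ be the
$\beta\gamma$ system with two even generators of weight $\frac12$. Then
$V$ is rational and $A(V)=\C$, while $X_V=\C^2$. In agreement with
Theorem \ref{thm1}, $\theta$ acts on $X_V$ as $-1$.
\end{remark}

\end{document}
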